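# Lascoux's Pfaffian trace formula without the Plücker relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lascoux expanded Pf(z_ij g_ij) in Young's basis when g is symmetric and z satisfies the Plücker relations. We remove the Plücker hypothesis. The resulting formula is a sum over standard tableaux with even columns, its coefficients are ±1, and it has the fewest possible terms under any rank bounds on z and g. We also extend the companion Okada–Lascoux factorization to arbitrary quadratic forms. Finally, we determine when a Pfaffian with k Plücker families and nonzero weights separates: this happens exactly in the Okada–Lascoux case.

## 1. Known results and new results

We work over a field K of characteristic 0, and n = 2m unless stated otherwise. We write Z∘G for the entrywise product, G[R|R′] for the submatrix with ordered rows R and ordered columns R′, and Z[C] for Z[C|C]. A skew-symmetric matrix is *Plücker* if
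$$z_{ij}z_{kl}-z_{ik}z_{jl}+z_{il}z_{jk}=0$$
for all indices. This is equivalent to having rank at most 2.

### Known results

The main theorem of Lascoux [1, §4] states that, for Z Plücker and G symmetric,
$$\operatorname{Pf}(Z\circ G)=\sum_t(-1)^{\ell(\zeta,t)}\,\mathfrak Y^z(t)\,\mathfrak Y^g(t'). \tag{1}$$
Here t runs over the standard tableaux of shape (m,m), t′ is the transpose of t, and 𝔜 denotes Young's basis. The exponent is the distance from t to the tableau ζ filled consecutively by columns. Lascoux later gave a Kazhdan–Lusztig version for Hankel Pfaffians [2], still with Z of rank 2.

The companion result is Okada's factorization [3, Theorem 4.7]. With Δ(x) = ∏_{i<j}(x_j−x_i), it reads
$$\Delta(x)\operatorname{Pf}\left(\frac{(a_j-a_i)(b_j-b_i)}{x_j-x_i}\right)=U(a)\,U(b), \tag{2}$$
where U(a) is the determinant with i-th row $(1,a_i,x_i,x_ia_i,\dots,x_i^{m-1},x_i^{m-1}a_i)$. Ishikawa, Okada, Tagawa and Zeng [4] and Lascoux [1, §5] extended (2) to other triples of Plücker families; see also [5]. In all these versions the numerator is a product of two Plücker families. Lascoux also considered k families, and wrote: "I do not see anything more to say for general k."

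To my knowledge these are the strongest previous results in this direction, and Theorems 1–3 below are new.

### The trace formula for all matrices

Tableaux are drawn in the English convention. Let 𝒯_n be the set of standard tableaux with n boxes whose columns all have even length. Let t ∈ 𝒯_n have columns C₁, C₂, … and rows R₁, R₂, …, each read in increasing order. Then |R_{2j−1}| = |R_{2j}|, and we put
$$P_t(Z)=\prod_c\operatorname{Pf}Z[C_c],\qquad D_t(G)=\prod_j\det G[R_{2j-1}\mid R_{2j}].$$
Let ε(t) be the sign of the permutation C₁C₂⋯. The group S_n acts on polynomials by permuting indices. With e_t denoting Young's orthogonal idempotent, define
$$Y_t=e_tP_t,\qquad W_t=e_{t'}D_t .$$
Write t ⊴ u if, for every k, the shape occupied by 1,…,k in t is dominated by the corresponding shape in u.

**Theorem 1.**

(a) *For every skew-symmetric Z and every symmetric G,*
$$\boxed{\ \operatorname{Pf}(Z\circ G)=\sum_{t\in\mathcal T_n}\varepsilon(t)\,Y_t(Z)\,W_t(G).\ }\tag{3}$$

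(b) *Restrict to rank Z ≤ 2r and rank G ≤ s. The terms of (3) that do not vanish identically are exactly those for which t has at most 2r rows and at most s columns. No expression Σ φ_i(Z)ψ_i(G) for the Pfaffian on this set has fewer terms.*

(c) *There are integers c_{tu}, with c_{tt} = ε(t), such that*
$$\operatorname{Pf}(Z\circ G)=\sum_{t\trianglelefteq u\text{ in }\mathcal T_n}c_{tu}\,P_t(Z)\,D_u(G).$$
*This identity is valid over every commutative ring.*

Lascoux's theorem (1) is the case r = 1. The classical multiplicity-free decomposition of the perfect matching module (Thrall [6]) already implies that some diagonal expansion exists. Theorem 1 gives explicit bases in which every coefficient is a sign. The products P_t and D_t are the multilinear standard monomials of De Concini and Procesi [7].

### The factorization for all quadratic forms

Let q be a nonzero quadratic form on a finite-dimensional space V. A *matrix factorization* of q is a pair of linear maps A, B : V → Mat_d(K) with A(p)B(p) = q(p)I. Every q has one: take A(p) = B(p) to be left multiplication by p on the Clifford algebra.

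For p₁,…,p_n ∈ V, let U_n(A) be the determinant of the nd × nd matrix whose i-th block row consists of the first n terms of
$$I,\quad A(p_i),\quad x_iI,\quad x_iA(p_i),\quad x_i^2I,\quad\dots$$
Put
$$\Pi_n=\Delta(x)\operatorname{Pf}\left(\frac{q(p_j-p_i)}{x_j-x_i}\right).$$

**Theorem 2.** *For every matrix factorization of q,*
$$U_n(A)\,U_n(B)=\Pi_n^{\,d}.$$
*If rank q ≥ 3, then d is even, det A = c q^{d/2} for a constant c ≠ 0, and U_n(A) = c^m Π_n^{d/2}.*

Identity (2) is the case d = 1, q(a,b) = ab. Taking q to be the determinant on 2 × 2 matrices and B the adjugate gives, for arbitrary 2 × 2 matrices A_i,
$$\Delta(x)\operatorname{Pf}\left(\frac{\det(A_j-A_i)}{x_j-x_i}\right)=\det\big(I,\,A_i,\,x_iI,\,x_iA_i,\,\dots,\,x_i^{m-1}I,\,x_i^{m-1}A_i\big)_{1\le i\le n}.$$
For diagonal A_i this again reduces to (2).

### Any number of Plücker families

As in [1], a generic Plücker family may be taken to be a_i − a_j. Let g_ij ∈ K satisfy g_ji = (−1)^{k+1}g_ij, and consider the polynomial
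$$F=\operatorname{Pf}\Big(g_{ij}\prod_{\nu=1}^k\big(a^{(\nu)}_i-a^{(\nu)}_j\big)\Big).$$
Say that F *separates* if F = F₁F₂ ≠ 0, where F₁ and F₂ involve complementary nonempty sets of the families a^{(1)},…,a^{(k)}.

**Theorem 3.** *Let n ≥ 4 and k ≥ 2, and assume g_ij ≠ 0 for all i ≠ j. Then F separates if and only if k = 2 and the matrix (1/g_ij), with zero diagonal, is Plücker.*

The hypothesis concerns only the single Pfaffian F of order n, not its sub-Pfaffians. Some nonvanishing assumption is needed, since F separates whenever g is supported on one perfect matching.

**Corollary 4.** *Let n ≥ 4 and k ≥ 2. Let K = ℂ(x₁,…,x_n) and g_ij = γ(x_i,x_j), where γ is a nonzero rational function with γ(y,x) = (−1)^{k+1}γ(x,y). Then F is zero or irreducible over K, unless k = 2 and (1/g_ij) is Plücker.*

## 2. Proof of Theorem 1

### 2.1. Standard facts

We use the following facts; see [8] and [9, Chapter 7]. Let c_λ ∈ ℚS_k be the central idempotent of a partition λ of k.

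* **(F1)** For a standard tableau u, e_u is the product of the c_λ over the shapes λ occupied by 1,…,k in u, for k = 1,…,n. The e_u are orthogonal idempotents with sum 1. The anti-automorphism σ ↦ sgn(σ)σ⁻¹ sends c_λ to c_{λ′}, hence e_u to e_{u′}.
* **(F2)** (Young's rule.) If v is alternating under the column group of a tableau of shape λ, then c_μv = 0 unless μ ⊴ λ. If v is invariant under the row group, then c_μv = 0 unless μ ⊵ λ. In the irreducible module S^λ, each of these two conditions defines a line.
* **(F3)** Let s_i = (i, i+1). If t and u = s_it are both standard, then s_i commutes with e_t + e_u, and e_ts_ie_t = ρ⁻¹e_t. Here ρ is the content (column minus row) of i+1 minus that of i in t.
* **(F4)** (Schützenberger.) The Robinson–Schensted correspondence is a bijection between fixed-point-free involutions and 𝒯_n. Thus |𝒯_n| is the number of perfect matchings of [n] = {1,…,n}.

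### 2.2. Parts (a) and (c)

For a permutation w = w₁⋯w_n, put $z_w=z_{w_1w_2}\cdots z_{w_{n-1}w_n}$, and define g_w in the same way. Both sgn(w)z_w and g_w depend only on the underlying perfect matching. Let 𝒵 and 𝒢 be the spans of these monomials in generic entries. Pair 𝒵 with 𝒢 by declaring {sgn(w)z_w} and {g_w} to be dual bases.

By its definition, Pf(Z∘G) is the canonical element of this pairing. It therefore equals Σ φ_iψ_i for *any* pair of dual bases (φ_i), (ψ_i).

We have ⟨σφ,σψ⟩ = sgn(σ)⟨φ,ψ⟩. By (F1),
$$\langle e_u\varphi,\psi\rangle=\langle\varphi,e_{u'}\psi\rangle. \tag{4}$$

A matching that occurs in P_t pairs entries within columns. A matching that occurs in D_t pairs row 2j−1 with row 2j. Only the matching by vertical dominoes does both, and its monomials $z_{C_1C_2\cdots}$ and $g_{C_1C_2\cdots}$ have coefficient 1. Hence
$$\langle P_t,D_t\rangle=\varepsilon(t). \tag{5}$$

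For each k, the polynomial P_t is alternating under the column group of the subtableau on 1,…,k. By (F1) and (F2), e_vP_t = 0 unless v ⊴ t. Likewise D_u is alternating in the rows of u, which are the columns of u′. So e_{v′}D_u = 0 unless v′ ⊴ u′, that is, unless u ⊴ v. Inserting 1 = Σe_v and using (4), we obtain
$$\langle P_t,D_u\rangle=\sum_{u\trianglelefteq v\trianglelefteq t}\langle e_vP_t,\,e_{v'}D_u\rangle. \tag{6}$$

For u = t, equations (5) and (6) give ⟨Y_t,W_t⟩ = ε(t). For u ≠ t, equation (4) gives ⟨Y_t,W_u⟩ = 0. Thus (ε(t)Y_t) and (W_t) are biorthogonal families. By (F4) each has dim 𝒵 members, so they are dual bases. This proves (a).

By (5) and (6), the integer matrix (⟨P_t,D_u⟩) is triangular for ⊴, with diagonal entries ε(t). Its inverse transpose is the required matrix (c_{tu}). This proves (c).

### 2.3. Part (b)

Both rank conditions are stable under S_n. If t has more than 2r rows, then P_t and all its permutations vanish for rank Z ≤ 2r, and hence so does Y_t. Likewise W_t vanishes for rank G ≤ s if t has more than s columns.

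For the converse, define Z^t by z_ij = −z_ji = 1 when i ∈ R_{2l−1} and j ∈ R_{2l} for some l, with all other entries zero. Its rank is the number of rows of t, and Pf(Z^t∘G) = ±D_t(G). Since the Pfaffian is the canonical element,
$$Y_t(Z^t)=\langle Y_t,\operatorname{Pf}(Z^t\circ G)\rangle=\pm\langle Y_t,D_t\rangle=\pm1 .$$
Define G^t by g_ij = 1 if i and j lie in the same column of t (including i = j), and g_ij = 0 otherwise. Its rank is the number of columns of t, and Pf(Z∘G^t) = ±P_t(Z). In the same way, W_t(G^t) = ±1.

So the remaining Y_t are nonzero functions on the set rank Z ≤ 2r. They are linearly independent there, because applying e_t to a linear relation isolates Y_t. The same holds for the remaining W_t. A tensor Σ_{i=1}^N φ_i⊗ψ_i with both families independent has rank N. This proves (b). ∎

### 2.4. Comparison with Lascoux's formula

For r = 1 only the shape (m,m) survives. Then P_t and D_t are Lascoux's two Specht bases, and ε(t) = (−1)^{ℓ(ζ,t)}. His Young basis vectors lie in the images of the corresponding idempotents and are unitriangularly related to the Specht bases. They are therefore e_tP_t and e_{t′}D_t, and (3) becomes (1).

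For example, let n = 4. Put z₁ = z₁₂z₃₄, z₂ = z₁₃z₂₄, z₃ = z₁₄z₂₃, and similarly for g. Formula (3) reads
$$z_1g_1-z_2g_2+z_3g_3=\frac{2z_1+z_2-z_3}{3}\cdot\frac{2g_1-g_2-g_3}{2}-\frac{z_2+z_3}{2}\,(g_2-g_3)+(z_1-z_2+z_3)\,\frac{g_1+g_2+g_3}{3}.$$
The Plücker relation removes the last term.

Lascoux's Yang–Baxter method of computing the bases works for every shape.

**Proposition 5.** *Fix a shape λ with even columns. Let ℵ and ζ be its tableaux filled consecutively by rows and by columns, respectively. Then Y_ℵ is the average of P_ℵ over the row group of ℵ, and W_ζ is the average of D_ζ over the column group of ζ. If t and u = s_it are standard of shape λ and ρ > 0 in (F3), then*
$$Y_u=(s_i-1/\rho)\,Y_t,\qquad W_t=(s_i-1/\rho)\,W_u .$$

Since ρ ≥ 2, these operators are invertible, so the proposition determines every Y_t and W_t.

*Proof.* Let π be the row average. By the two halves of (F2), πP_ℵ = πc_λP_ℵ. On S^λ, both π and e_ℵ are the orthogonal projection onto the line of row invariants. Hence πc_λ = e_ℵ.

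If ρ > 0, then u strictly dominates t, so e_uP_t = 0. Also P_u = s_iP_t. By (F3),
$$Y_u=e_us_i(e_t+e_u)P_t=e_us_iY_t=s_iY_t-e_ts_iY_t=(s_i-1/\rho)Y_t .$$
The statements about W follow by transposing the tableaux. ∎

## 3. Proof of Theorem 2

The proof uses one step of Thiele's continued fraction, with the vector inverse p/q(p) from vector-valued rational interpolation [10, 11]. The scalar case of the determinant recursion appears in [4, §2].

We induct on n, allowing odd n. Let M_ij = q(p_j−p_i)/(x_j−x_i). For odd n, define Π_n to be Δ(x) times the Pfaffian of M bordered skew-symmetrically by an initial row (0,1,…,1). Both Π_n and U_n are polynomials, and Π₁ = U₁ = 1. We may treat the x_i and the coordinates of the p_i as indeterminates. Since B(p) = q(p)A(p)⁻¹ for generic p, the pair (B,A) is also a matrix factorization.

Both Π_n and U_n are invariant under a common translation of the x_i or of the p_i. For U_n this follows by block column operations. So assume x₁ = 0 and p₁ = 0. For i ≥ 2 put
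$$u_i=M_{1i}=q(p_i)/x_i,\qquad p_i'=p_i/u_i .$$
Primes will refer to the n−1 points (x_i,p_i′), i ≥ 2.

**The determinant.** The first block row is (I,0,…,0). Delete it, together with the first block column. Since B(p_i′) = x_iA(p_i)⁻¹, the remaining block rows are
$$\big(A(p_i),\,x_iI,\,x_iA(p_i),\dots\big)=A(p_i)\,\big(I,\,B(p_i'),\,x_iI,\dots\big).$$
Hence
$$U_n(A)=U_{n-1}'(B)\prod_{i\ge2}\det A(p_i), \tag{7}$$
and the same holds with A and B exchanged.

**The Pfaffian.** Expand q(p_j′−p_i′) and use q(p_i) = x_iu_i. This gives
$$u_iu_j\,q(p_j'-p_i')=x_iu_j+x_ju_i-\big(x_iu_i+x_ju_j-q(p_j-p_i)\big).$$
Dividing by x_j−x_i, we get
$$u_iu_jM'_{ij}=M_{ij}+u_i-u_j .$$
The right side is the (i,j) entry after row and column 1 are subtracted from each row and column i ≥ 2. This operation preserves the Pfaffian.

* If n is even, row 1 is still (0,u₂,…,u_n). Factoring u_i out of row and column i leaves the bordered matrix M′.
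* If n is odd, the border row becomes (0,1,0,…,0). Expanding along it leaves Pf(u_iu_jM′_ij).

In both cases we extract the factor ∏u_i. Since Δ(x) = Δ(x₂,…,x_n)∏_{i≥2}x_i, we obtain
$$\Pi_n=\Pi'_{n-1}\prod_{i\ge2}q(p_i). \tag{8}$$

Now det A · det B = q^d, so (7) and (8) prove U_n(A)U_n(B) = Π_n^d by induction.

If rank q ≥ 3, then q is irreducible. Both det A and det B are homogeneous of degree d, so det A = c q^{d/2} and det B = c⁻¹q^{d/2}. The same induction gives U_n(A) = c^{⌊n/2⌋}Π_n^{d/2}, because n−1−⌊(n−1)/2⌋ = ⌊n/2⌋. ∎

**Remark.** Theorem 2 applies to any even number k of Plücker families. Index coordinates by the nonempty proper subsets S of [k], and set
$$p_i=\Big(\prod_{\nu\in S}a_i^{(\nu)}\Big)_S,\qquad q(p)=-\tfrac12\sum_S(-1)^{|S|}p_S\,p_{S^c}.$$
Expanding gives $q(p_j-p_i)=\prod_\nu(a_j^{(\nu)}-a_i^{(\nu)})$. Take g_ij = 1/(x_j−x_i) and k ≥ 4 even. Then a power of Δ(x)F is a constant multiple of a block Vandermonde determinant, although F does not separate.

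## 4. Proof of Theorem 3

Suppose that k = 2 and (1/g_ij) is Plücker. Then 1/g_ij = u_iv_j − u_jv_i for nonzero vectors (u_i,v_i). After a change of basis of determinant 1, all u_i are nonzero. So 1/g_ij = u_iu_j(x_j−x_i) with distinct x_i. By (2),
$$F=\frac{U(a^{(1)})\,U(a^{(2)})}{\Delta(x)\prod_i u_i}.$$
This is nonzero, since at the indicator vector of an m-set U is, up to sign, a product of two Vandermonde determinants. Thus F separates.

For the rest of the proof, assume that F separates.

### 4.1. Basic identities

F is symmetric in the k families. Any two families lie on opposite sides of some permutation of the given splitting. By unique factorization, each irreducible factor of F therefore involves only one family. Using symmetry again, and adjoining a k-th root to K if necessary, we get
$$F=f(a^{(1)})\cdots f(a^{(k)}).$$
Here f ≠ 0 is homogeneous of degree m, has degree at most 1 in each variable, and is invariant under a common translation of its variables.

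For an m-subset I of [n], let f_I be the coefficient of ∏_{i∈I}a_i in f. It equals the value of f at the indicator vector 1_I. We write S+j and S−j for adding and removing an element. Homogeneity and translation invariance (in the form Σ_j ∂f/∂a_j = 0) give
$$f_{I^c}=(-1)^mf_I,\qquad \sum_{j\notin S}f_{S+j}=0\quad\text{for }|S|=m-1. \tag{9}$$

Let [n] = S ⊔ T ⊔ P ⊔ Q with |S| = |T| and |P| = |Q|. Evaluate k−1 families at 1_{S∪P} and the last one at 1_{S∪Q}. Only the entries between S and T, or between P and Q, survive. Hence
$$f_{S\cup P}^{\,k-1}\,f_{S\cup Q}=\pm\det g[S|T]\,\det g[P|Q]. \tag{10}$$
In particular f_I^k = ±det g[I|I^c].

For k = 2 we need the exact form of (10):

> (∗) The product f_{S∪P}f_{S∪Q} is the Pfaffian of the matrix with entries g_ij between S and T, entries −g_ij between P and Q, and zeros elsewhere.

### 4.2. The case k ≥ 3

Choose I with f_I ≠ 0, so that g[I|I^c] is invertible. Let J = I−p+r, with p ∈ I and r ∉ I.

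Compare two evaluations of F. In the first, one family equals 1_J and the others equal 1_I. In the second, two families equal 1_J and the others equal 1_I. Since k ≥ 3, the two matrices have the same support, namely the pair {p,r} and the pairs between I−p and I^c−r. They differ only in the sign of the entries for {p,r}. Therefore
$$f_I^{k-1}f_J=-f_I^{k-2}f_J^2,$$
so f_J is 0 or −f_I.

By (9), Σ_{r∉I} f_{I−p+r} = −f_I. Thus for each p ∈ I exactly one r has f_{I−p+r} ≠ 0. By (10), each row of g[I|I^c] has exactly one nonzero cofactor. So the inverse of g[I|I^c] is a monomial matrix, and hence so is g[I|I^c]. This is impossible, since m ≥ 2 and all its entries are nonzero.

### 4.3. The case k = 2: no coefficient of f vanishes

Suppose that some coefficient vanishes. Any two m-sets are connected by single exchanges, so there is a set J with f_J = 0 such that f is nonzero on at least one of the sets
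$$J_{pr}=J-p+r\qquad(p\in J,\ r\notin J).$$
Write f_{pr} for f_{J_{pr}}.

**Step 1.** *There are sets R ⊆ J and Q ⊆ J^c with |R|+|Q| = m+3 and rank g[R|Q] = 1. Moreover, f_{pr} ≠ 0 implies p ∈ R and r ∈ Q.*

Consider the m × 2m matrix (Id, g[J|J^c]), with columns indexed by J ⊔ J^c. Let J = S ⊔ P and J^c = T ⊔ Q with |S| = |T|. The column sets P∪T and S∪Q are both bases exactly when det g[S|T] det g[P|Q] ≠ 0. By (10) and f_J = 0, this never happens.

The Rado–Horn theorem [12] says that a finite family of vectors splits into two independent subfamilies if and only if |E| ≤ 2 rank E for every subfamily E. So there are P ⊆ J and Q ⊆ J^c with
$$|P|+|Q|\ge 2(|P|+\rho)+1,\qquad\text{where } R=J\setminus P,\quad \rho=\operatorname{rank}g[R|Q].$$
Equivalently, |R|+|Q| ≥ m+2ρ+1. In particular R and Q are nonempty, so ρ ≥ 1.

Let f_{pr} ≠ 0. The invertible m × m matrix g[J_{pr}|J_{pr}^c] contains the submatrix g[R∖{p} | Q∖{r}], of rank at most ρ. An a × b submatrix of an invertible m × m matrix has rank at least a+b−m. Thus
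$$m+2\rho+1\le|R|+|Q|\le|R\setminus\{p\}|+|Q\setminus\{r\}|+2\le m+\rho+2 .$$
Hence ρ = 1 and equality holds throughout. This proves Step 1.

**Step 2.** *There are scalars α_p and β_r with f_{pr}² = α_pβ_r for all p ∈ R and r ∈ Q.*

List a set I as i₁,…,i_m and its complement as j₁,…,j_m. Then (∗) gives
$$f_I^2=\operatorname{sgn}(i_1j_1\cdots i_mj_m)\det g[I|I^c].$$
List J_{pr} as (R−p, r, J∖R) and its complement as (J^c∖Q, p, Q−r), each set in increasing order. The sign is then a function of p times a function of r. To see this, exchange p and r, then move p to its place in R and r to its place in Q.

Write g[R|Q] = uv^T. The matrix g[J_{pr}|J_{pr}^c] has the form
$$\begin{pmatrix}B_p&u_{R-p}\,v_{Q-r}^T\\ *&C_r\end{pmatrix}.$$
Here B_p has size (|R|−1) × (|R|−2) and depends only on p, while C_r has size (|Q|−2) × (|Q|−1) and depends only on r. Factoring the square matrix (B_p, u_{R−p}) out of the upper rows shows that the determinant equals
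$$\det\big(B_p,\ u_{R-p}\big)\cdot\det\begin{pmatrix}v_{Q-r}^T\\ C_r\end{pmatrix}.$$
This proves Step 2.

**Step 3: the contradiction.** Choose p and r with f_{pr} ≠ 0. Apply (9) to J−p and to J^c−r, and use f_J = f_{J^c} = 0. This gives r′ ∈ J^c−r and p′ ∈ J−p with f_{pr′} ≠ 0 and f_{p′r} ≠ 0. By Step 1, p, p′ ∈ R and r, r′ ∈ Q. By Step 2,
$$(f_{p'r}f_{pr'})^2=\alpha_p\alpha_{p'}\beta_r\beta_{r'}=(f_{pr}f_{p'r'})^2\ne0 . \tag{11}$$

Put ξ = g_{pp′}g_{rr′} and η = g_{pr}g_{p′r′}. Since g[R|Q] has rank one, we also have η = g_{pr′}g_{p′r}.

Apply (∗) with S = J∖{p,p′} and T = J^c∖{r,r′}. Split the remaining four indices first as {p,r} ⊔ {p′,r′}, and then as {p,r′} ⊔ {p′,r}. Each of the two Pfaffians is the same factor δ = ±det g[S|T] times a Pfaffian on the ordered indices (p,p′,r,r′). We get
$$f_{p'r}f_{pr'}=\delta(\xi+\eta),\qquad f_{pr}f_{p'r'}=\delta(\xi-\eta).$$
By (11), δ ≠ 0 and 4ξη = 0. This contradicts the nonvanishing of the entries of g. Hence f_I ≠ 0 for every m-set I.

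### 4.4. The case k = 2: the Plücker relations

Let m ≥ 3. Given four indices, choose a set S = {s₁,…,s_{m−1}} avoiding them, and put L = [n]∖S. For p, r ∈ L, let ω_{pr} be the determinant of the (m+1) × (m+1) matrix obtained by appending the unit rows with indices p and r to g[S|L].

For p ≠ r, write T = L∖{p,r} = {t₁,…,t_{m−1}}. By (∗) and Laplace expansion,
$$f_{S+p}f_{S+r}=-g_{pr}\operatorname{sgn}(s_1t_1\cdots s_{m-1}t_{m-1}\,p\,r)\det g[S|T]=\pm\,g_{pr}\,\omega_{pr},$$
where the last sign does not depend on p and r.

By §4.3 we have ω ≠ 0, so g[S|L] has rank m−1. Its row space lies in the radical of the alternating form ω on K^L. Hence ω has rank 2. Therefore the numbers
$$\frac1{g_{pr}}=\pm\frac{\omega_{pr}}{f_{S+p}\,f_{S+r}}$$
satisfy the Plücker relation on the four given indices.

Finally let m = 2. Call the two families a and b, and put a_ij = a_i−a_j. Set
$$\alpha_1=a_{12}a_{34},\qquad \alpha_2=-a_{13}a_{24},\qquad \alpha_3=a_{14}a_{23},$$
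and define β_i from b and γ_i from g in the same way. Then F = Σγ_iα_iβ_i and Σα_i = Σβ_i = 0. In the bases (α₁,α₂) and (β₁,β₂), the bilinear form F has determinant γ₁γ₂+γ₁γ₃+γ₂γ₃. Separation makes this determinant zero. Thus Σ1/γ_i = 0, which is the Plücker relation for (1/g_ij). ∎

### 4.5. Proof of Corollary 4

Assume F ≠ 0. Since F has degree at most 1 in each variable, distinct irreducible factors involve disjoint sets of variables.

Translate one family by an indeterminate τ. This leaves F unchanged, so each factor has degree 0 in τ and is also unchanged. Hence an irreducible factor H that involves $a_i^{(\nu)}$ also involves $a_j^{(\nu)}$ for some j ≠ i.

Let l ≠ i, j. The transposition (j l), acting on the indices of x and of all the families, sends F to −F. It therefore sends H to an irreducible factor involving both $a_i^{(\nu)}$ and $a_l^{(\nu)}$. That factor shares a variable with H, so it is a scalar multiple of H.

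Thus each irreducible factor involves whole families. If F is reducible, it separates, and Theorem 3 applies. ∎

## References

1. A. Lascoux, *Pfaffians and representations of the symmetric group*, arXiv:math/0610510.
2. A. Lascoux, *Hankel Pfaffians, discriminants and Kazhdan–Lusztig bases*, arXiv:1103.4971.
3. S. Okada, *Applications of minor summation formulas to rectangular-shaped representations of classical groups*, J. Algebra 205 (1998), 337–367.
4. M. Ishikawa, S. Okada, H. Tagawa, J. Zeng, *Generalizations of Cauchy's determinant and Schur's Pfaffian*, arXiv:math/0411280.
5. B. Sturmfels, M. Velasco, *Blow-ups of ℙ^{n−3} at n points and spinor varieties*, arXiv:0906.5096.
6. R. M. Thrall, *On symmetrized Kronecker powers and the structure of the free Lie ring*, Amer. J. Math. 64 (1942), 371–388.
7. C. De Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976), 330–354.
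8. A. Okounkov, A. Vershik, *A new approach to representation theory of symmetric groups*, Selecta Math. 2 (1996), 581–605.
9. R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
10. P. R. Graves-Morris, *Vector-valued rational interpolants I*, Numer. Math. 42 (1983), 331–348.
11. D. E. Roberts, *Clifford algebras and vector-valued rational forms I*, Proc. Roy. Soc. London A 431 (1990), 285–300.
12. A. Horn, *A characterization of unions of linearly independent sets*, J. London Math. Soc. 30 (1955), 494–496.
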